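# Online Matching: Patience Has Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In min-cost perfect matching with delays, $m$ requests arrive over time at the points of an $n$-point metric space. An online algorithm pays the distance between the requests it pairs, plus $f(t)$ for each request that waits for time $t$. Polylogarithmic competitive ratios are known for linear and concave $f$. For $f(t)=t^2$, competitive algorithms were known only on uniform metrics, with ratio $\Theta(n)$.

We determine the competitive ratio, as a function of $n$, for every convex $f$ that is not linear up to constant factors. If $f$ is *doubling*, meaning $f(2t)=O(f(t))$, the ratio is $\Theta(\log^2 n)$ with randomization and $\Theta(n)$ without. Otherwise it is unbounded already on two points. Doubling is also the dividing line for delay functions of arbitrary shape. Every doubling $f$ admits a strict ratio of $O(\log n\,(\log n+\log\log m))$, while for every other $f$ the strict ratio is unbounded with two points and four requests. The main tool is a reduction from a task system with $2^N$ configurations to ordinary metrical task systems with $O(N)$ states each.

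## 1 Introduction

A player in the lobby of a chess server hardly notices the first ten seconds, is irritated after a minute, and is furious after five. Emek, Kutten and Wattenhofer [13] introduced *min-cost perfect matching with delays* (MPMD) to model the server's choice between a poor match now and a better one later. Their model gives every second the same price. We ask what happens when the price of waiting is an arbitrary function, and in particular a convex one.

Convexity changes the problem. Suppose that waiting for time $t$ costs $t^2$, and that a player waits at a rating where two newcomers appear every $\varepsilon$ seconds. The server can pair her with one newcomer and let the other wait in her place. Repeating this keeps a spare player available at a cost of only $\varepsilon$ per second. At a quiet rating the same service is expensive. The server must therefore decide where to keep its spare players, without knowing which ratings will stay busy.

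**Model.** The algorithm is given an $n$-point metric space $\mathcal M=(V,\delta)$ and a *delay function* $f$, which is continuous, non-decreasing and unbounded, with $f(0)=0$. An even number $m$ of requests arrive online. Request $r$ has a location in $V$ and an arrival time $t_r$; simultaneous requests are presented one by one. All requests must be matched, irrevocably. Matching $r$ with $r'$ at time $t$ costs
$$\delta(r,r')+f(t-t_r)+f(t-t_{r'}).$$

An algorithm is *$\alpha$-competitive* if its expected cost against an oblivious adversary is at most $\alpha\cdot\mathrm{OPT}+\beta$, where $\beta$ does not depend on the requests. It is *strictly* $\alpha$-competitive if $\beta=0$.

We call $f$ *doubling* if $f(2t)\le\kappa f(t)$ for some constant $\kappa$ and all $t$. Examples are $t^a$ for every $a>0$, polynomials with non-negative coefficients, and concave functions.

**Related work.** For linear delays, the ratio $O(\log^2 n+\log\Delta)$ of [13], where $\Delta$ is the aspect ratio, was improved to $O(\log n)$ by Azar, Chiplunkar and Kaplan [3]. Ashlagi et al. [2] proved a lower bound of $\Omega(\log n/\log\log n)$. Deterministic algorithms achieve $O(\log^5 m)$ [12] and, very recently, $O(\log m)$ [1, 16].

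For concave delays, the known ratios are $O(\log n)$ randomized [5] and $O(\log m)$ deterministic [1]. Azar et al. [4] obtain a ratio polylogarithmic in $n$ and $\Delta$ for noncrossing delays, a request-dependent generalization of concavity.

Convex delays were introduced by Liu, Pan, Wang and Wattenhofer [17]; see also [15]. For $f(t)=t^a$ with $a>1$, they showed that the deterministic ratio on uniform metrics is $\Theta(n)$. To our knowledge, no bound in terms of $n$ was known for these functions on general metrics, and no sublinear randomized bound was known even on uniform ones.

**Discussion and results.** Hidden constants in our upper bounds depend only on $\kappa$.

**Theorem 1.1.** *Let $f$ be a convex delay function.*

*(a) If $f$ is doubling, every $n$-point metric space admits a randomized $O(\log^2 n)$-competitive algorithm and a deterministic $O(n)$-competitive algorithm. On ultrametrics, including uniform metrics, the randomized ratio is $O(\log n)$.*

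*(b) Unless $f(t)=\Theta(t)$ on all of $(0,\infty)$, all three bounds are optimal as functions of $n$.*

*(c) If $f$ is not doubling, no constant bounds the randomized ratio of all two-point spaces.*

**Theorem 1.2.** *Let $f$ be any delay function.*

*(a) If $f$ is doubling, every $n$-point metric space admits a randomized algorithm with strict ratio $O(\log n\,(\log n+\log\log m))$ and a deterministic algorithm with strict ratio $O(n\log m)$. Neither needs to know $m$.*

*(b) If $f$ is not doubling, then for every $\alpha$ there is a two-point space on which no randomized algorithm is $\alpha$-competitive. Strict $\alpha$-competitiveness fails already on inputs with four requests.*

*(c) For some doubling $f$, the randomized ratio is $\Omega(\log\log m)$ on a single point.*

Thus a strict ratio bounded in terms of $n$ and $m$ exists exactly when $f$ is doubling, and it is then polylogarithmic. By (c), the dependence on $m$ cannot be removed in general. We leave open which non-convex doubling functions allow its removal.

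**Techniques.** We first solve an abstract problem, the *parity task system*, in which tokens move, cancel in pairs, and pay rents that vary with place and time (Sections 3 and 4). We then show that real requests can follow the tokens at a constant-factor loss when $f$ is doubling (Sections 5 and 6).

Our algorithm uses markers that climb a tree when a counter fills, and its analysis alternates between agreeing and disagreeing with the optimum. These devices come from [13, 3, 5]. The new ingredient is that every marker runs its own metrical task system, in which it may park for free on a lower marker. This lets us charge different markers to disjoint parts of the optimum, so the height of the tree does not enter the bound.

Deryckere and Umboh [11] previously reduced matching with size-based delays to a single task system with exponentially many states. Our deterministic subroutine is a variant of the traversal algorithm of [6]. Our lower bounds use dense request streams, as in [17], and Meyerson's parking permit construction [19].

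## 2 Preliminaries

Inside asymptotic notation, $\log x$ means $\log_2\max\{x,2\}$. We write $\rho(t)=f(t)/t$. If $f$ is convex, then $\rho$ is non-decreasing. If $f$ is doubling, then $f(t)>0$ for $t>0$, and $f(ct)=O(f(t))$ for every constant $c$.

**Metrical task systems.** In a *metrical task system* (MTS) [6], a player occupies a state of a finite metric space. A *task* assigns a cost to each state. On seeing a task, the player may move, paying the distance, and then pays the task's cost at its state. The latter payment is called *service*.

**Theorem 2.1** ([8, 10]). *Every ultrametric with $N$ states admits a randomized $O(\log N)$-competitive MTS algorithm.*

In the *evader problem*, each task forbids one state and is free elsewhere. On $n$ points this is the $(n-1)$-server problem, with the evader at the uncovered point.

**Theorem 2.2** ([18, 7]). *On every $n$-point space, the evader problem has deterministic ratio at least $n-1$ and randomized ratio $\Omega(\log n)$. On some $n$-point spaces its randomized ratio is $\Omega(\log^2 n)$.*

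**Probabilistic embedding.**

**Theorem 2.3** ([14]). *For every $n$-point metric $\delta$ there is a random ultrametric $\delta'\ge\delta$ with $\mathbb E\,\delta'(p,q)\le O(\log n)\,\delta(p,q)$ for all $p,q$.*

**Parity task systems.** A *parity task system* (PTS) is played on a metric space $(X,d)$ with $N$ states. Its configuration is a set $S\subseteq X$, initially empty. The input is a sequence of events of two kinds.

- A *flip* at $x$ toggles the membership of $x$ in $S$, at no cost.
- A *task* is a function $c:X\to[0,\infty]$. The player may first make moves, and then pays service $\sum_{x\in S}c(x)$.

A *move* toggles two states $x,x'$ and costs $d(x,x')$. We consider only inputs whose optimal cost is finite.

**Tree notation.** For each integer $j$, join the states at distance at most $2^j$. The connected components, over all $j$, are the nodes of a rooted tree. It has fewer than $2N$ nodes, and its leaves are the states.

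For an internal node $C$, let $w(C)$ be the least $2^j$ at which $C$ is a component. For a leaf, let $w(C)=0$. Put $\ell(C)=w(\text{parent of }C)$, with $\ell(\text{root})=\infty$. Along an upward path, $\ell$ at least doubles at each step.

For distinct nodes $v,v'$, define
$$u(v,v')=w(\mathrm{lca}(v,v')),\qquad \bar d(v,v')=\max\{d(x,x'):x\in v,\ x'\in v'\}.$$
Then $u$ is an ultrametric on the nodes, and $\bar d$ satisfies the triangle inequality. For states we have $u\le2d$. Moreover $\bar d\le Nu$ always, and $\bar d\le u$ if $d$ is an ultrametric.

## 3 An online algorithm for parity task systems

We describe the *scout algorithm*. It has a randomized version for ultrametrics, for which we set $R=\Theta(\log N)$, and a deterministic version for all metrics, for which we set $R=\Theta(N)$. In both cases we take $R$ large enough that $\bar d\le Ru$.

**Scouts.** Each node $C$ has its own MTS. Its states are the proper descendants of $C$, or $C$ alone if $C$ is a leaf. For a task sequence $\sigma$, let $\mathrm{opt}_C(\sigma)$ be the offline optimum of this MTS, with a free choice of initial state and with moves priced by $u$. The online player of this MTS is the *scout* of $C$.

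**Lemma 3.1.** *There is a scout that, from any initial state, serves every $\sigma$ with $\mathrm{opt}_C(\sigma)<\infty$ at expected cost at most $R\,(\mathrm{opt}_C(\sigma)+w(C))$, when its own moves are priced by $\bar d$.*

The proof is in Section 4.3.

**Markers.** Each node is either *marked* or not. Initially none is marked. A flip at $x$ toggles the mark of the leaf $x$.

A *climb* out of $C$ unmarks $C$ and toggles the mark of its parent. The climbs out of $C$ cut time into *phases* of $C$. Each phase has its own task sequence, initially empty, and a fresh run of the scout.

On a task $c$, we visit all nodes, children before parents. If $C$ is marked when its turn comes, we do the following.

1. Append to the current phase of $C$ the task
$$c_C(v)=\begin{cases}0&\text{if $v\ne C$ and $v$ is marked},\\ c(v)&\text{otherwise, if $v$ is a leaf},\\ \infty&\text{in all other cases.}\end{cases}$$
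2. If $C$ is not the root and $\mathrm{opt}_C$ of the phase is now at least $8\ell(C)$, climb out of $C$.
3. Otherwise, let the scout of $C$ serve $c_C$.

Section 4.2 shows that the root's optimum stays finite. The marks, phases and tasks $c_C$ do not depend on the scouts' coins, so each scout faces an oblivious input.

**The configuration.** Let $s(C)$ be the current state of the scout of $C$. Define $\mathrm{pos}(C)=C$ for a leaf, and $\mathrm{pos}(C)=\mathrm{pos}(s(C))$ for an internal node. The algorithm keeps
$$S=\bigoplus_{C\text{ marked}}\{\mathrm{pos}(C)\},\tag{1}$$
where $\oplus$ denotes symmetric difference. A flip changes this set exactly as the PTS requires.

> *Intuition spotlight.* A marker at $C$ is a token that has earned the right to roam within $C$. It may pay rent at a leaf, or join a lower token and cancel it for as long as they stay together. Once even the best way of staying in $C$ has cost more than leaving, the token is allowed into the parent.

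## 4 Analyzing the scout algorithm

**Theorem 4.1.** *The scout algorithm is strictly $O(R)$-competitive. Hence parity task systems have randomized strict ratio $O(\log N)$ on ultrametrics and deterministic strict ratio $O(N)$ on all metrics.*

Fix a finite input and an offline player, the *adversary*, with service cost $\mathrm{Serv}$ and movement cost $\mathrm{Move}$. A move *crosses* $C$ if exactly one of its two states lies in $C$. We use three quantities.

- $\mathrm{Cr}$ is the sum of $\ell(C)$ over all moves of the adversary and all nodes $C$ they cross. A move between $x$ and $x'$ contributes at most $4u(x,x')$, so $\mathrm{Cr}\le8\,\mathrm{Move}$.
- $\mathrm{Cl}$ is the sum of $\ell(C)$ over all climbs out of all nodes $C$.
- $\mathrm{Val}$ is the total *value* of all phases, where a phase of $C$ with task sequence $\sigma$ has value $\min\{\mathrm{opt}_C(\sigma),8\ell(C)\}$.

Every climb ends a phase of value $8\ell(C)$, so
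$$\mathrm{Cl}\le\mathrm{Val}/8.\tag{2}$$
Theorem 4.1 follows from (2) and the next two lemmas.

**Lemma 4.2.** *The algorithm's expected cost is at most $R\,(\mathrm{Val}+3\,\mathrm{Cl})$.*

**Lemma 4.3.** $\mathrm{Val}\le24\,\mathrm{Serv}+40\,\mathrm{Cr}$.

### 4.1 The cost of the algorithm

*Proof of Lemma 4.2.* Once a task $c$ has been processed, the scout of every marked node stands on a state of finite cost. That state is a marked proper descendant, or a leaf whose cost the scout pays. Following scouts downward from a marked node $C$, we therefore reach a marked node whose scout pays $c(\mathrm{pos}(C))$. By (1), the scouts' service covers the service of the PTS.

Next consider movement, applying the changes one at a time. Suppose the scout of $C$ moves from $v$ to $v'$. All nodes whose position is routed through $C$ change position together, from $\mathrm{pos}(v)$ to $\mathrm{pos}(v')$. Depending on the parity of the number of marked ones, $S$ changes by one move or not at all. This costs at most $\bar d(v,v')$. A climb out of $C$ changes $S$ by at most one move inside the parent of $C$, which costs at most $R\ell(C)$.

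By Lemma 3.1, a nonempty phase of $C$ costs its scout at most $R$ times its value, plus $Rw(C)$. Here we use that the scout does not serve the task that triggers a climb.

It remains to bound the terms $w(C)$, which vanish for leaves. For the first phase of an internal node $C$, charge $w(C)$ to the first climb into $C$. For a later phase, charge it to the climb that opened the phase. These charges total at most $2\,\mathrm{Cl}$. ∎

### 4.2 Disjoint trails

> *Intuition spotlight.* To bound the value of a phase we must exhibit a cheap offline route for its scout. Following a token of the adversary is not enough, since all ancestors of that token might follow it at once. Instead, we follow the disagreement between the two players downward and stop at the first marker, where parking is free. These routes are disjoint.

Call $C$ *disputed* if the number of climbs out of $C$ plus the number of the adversary's crossings of $C$, so far, is odd. The root is never disputed. Counting modulo 2 gives two facts.

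- **(P1)** An internal node is marked if and only if an odd number of nodes among it and its children are disputed.
- **(P2)** A leaf is disputed if and only if exactly one of the following holds: it is marked, or it lies in the adversary's configuration.

Every node with a disputed child keeps a pointer to one such child. The pointer is updated only when one of its children changes disputed status.

The *trail* of an undisputed node $C$ starts at $C$ and follows pointers. It stops at the first marked node other than $C$, or at a node with no pointer.

**Observation 4.4.**

1. *At any moment, distinct trails are disjoint.*
2. *If $C$ is marked and undisputed, its trail ends at a marked proper descendant or at a leaf in the adversary's configuration.*
3. *Summed over all nodes and all periods in which they are undisputed, the ends of the trails move a total $u$-distance of at most $\mathrm{Cl}+\mathrm{Cr}$.*

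*Proof.* All nodes of a trail except the first are disputed. So any node on a trail determines its start, namely the first undisputed node met going upward. This proves part 1.

By (P1), a marked undisputed internal node has a disputed child, and so does an unmarked disputed internal node. Hence the trail in part 2 either meets another marked node or reaches a leaf. In the latter case the leaf is unmarked and disputed, or is $C$ itself. Now apply (P2).

For part 3, note that flips change no trail, because trails stop at leaves anyway. Treat the climbs and crossings one at a time. A climb out of $v$, or a crossing of $v$, affects only $v$ and its parent $P$. It creates or destroys the trail of $v$. Apart from that, it can affect only the one trail through $P$. The end of this trail stays in the subtree of $P$, so it moves by at most $w(P)=\ell(v)$. ∎

*Proof of Lemma 4.3.* Call a phase of $C$ *touched* if the adversary crosses $C$ during it. Touched phases have total value at most $8\,\mathrm{Cr}$. In an untouched phase the disputed status of $C$ is constant. Call such a phase *clean* if $C$ is undisputed.

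In a clean phase, serve each task $c_C$ at the current end of the trail of $C$. By Observation 4.4(2), this costs either $0$ or $c(x)$ for a leaf $x$ in the adversary's configuration. In particular the root's only phase, which is clean, has finite optimum.

Let $b$ be the cost of this route, omitting the service of the last task if that task triggers a climb. If $C$ does not climb on a task, its trail does not change between its turn and the end of the processing of that task. So by parts 1 and 3 of the observation,
$$\sum_{\text{clean phases}}b\le\mathrm{Serv}+\mathrm{Cl}+\mathrm{Cr}.$$

A clean phase has value at most $2b$, unless it ends with a climb and the omitted service $c(x)$ exceeds $4\ell(C)$. In that case its value is $8\ell(C)<2c(x)$. For a fixed task and a fixed $x$, the nodes concerned lie on one upward path, so their values sum to less than $4c(x)$. Therefore the clean phases have total value at most
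$$6\,\mathrm{Serv}+2\,\mathrm{Cl}+2\,\mathrm{Cr}.$$

Finally, consider an untouched phase in which $C$ is disputed. It was opened by a climb, just before which $C$ was undisputed. The preceding phase is thus clean or touched, and it has the maximum value $8\ell(C)$. Charging to that phase gives
$$\mathrm{Val}\le2\,(6\,\mathrm{Serv}+2\,\mathrm{Cl}+10\,\mathrm{Cr}).$$
By (2) we have $4\,\mathrm{Cl}\le\mathrm{Val}/2$, and the lemma follows. ∎

### 4.3 Constructing the scouts

*Proof of Lemma 3.1.* Leaves are trivial, so let $C$ be internal, with $d$-diameter $D$.

We may assume that all task costs are finite. Indeed, cap each task $c$ at $\min c+2D$. Whenever the player would pay a capped cost, let it make a round trip to a cheapest state instead. Capping does not raise the optimum.

*The randomized scout.* Theorem 2.1, applied to $u$, gives an algorithm with ratio $\alpha=O(\log N)$. The quantity
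$$g(\sigma)=\mathbb E\,\mathrm{cost}(\sigma)-\alpha\,\mathrm{opt}_C(\sigma)$$
is therefore bounded above. Choose $\sigma_0$ with $g(\sigma_0)\ge\sup g-w(C)$, and simulate the algorithm on $\sigma_0$ before feeding it $\sigma$. Its expected cost on $\sigma$ is then at most
$$\alpha\big(\mathrm{opt}_C(\sigma_0\sigma)-\mathrm{opt}_C(\sigma_0)\big)+w(C)\le\alpha\big(\mathrm{opt}_C(\sigma)+w(C)\big)+w(C).$$
Reaching its starting state costs at most $w(C)$ more. Since $\bar d\le u$, this suffices.

*The deterministic scout.* Add $C$ itself as a state whose cost, before capping, is always infinite. View each task as a unit of time during which its costs accrue at constant rates, and allow moves within that time. This is harmless: serving the whole task at the cheapest state visited costs no more.

The *branches* of an internal node $v$ are the single state $v$ and the subtrees of its children. A *round* of $v$ visits the branches in a fixed cyclic order.

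- In a branch with one state, it stays until it has paid service $w(v)$.
- In the subtree of an internal child $v'$, it performs $w(v)/w(v')$ rounds of $v'$.

The scout repeats rounds of $C$.

An offline player confined to the subtree of $v$ pays at least $w(v)$ during a round of $v$. Either it changes branch, which costs $w(v)$, or it stays in one branch and the claim follows by induction. So the scout starts at most $1+\mathrm{opt}_C(\sigma)/w(C)$ rounds.

It remains to show that a round of $C$ costs $O(N)\,w(C)$. Each state receives service $w(C)$, for a total of at most $2Nw(C)$.

For the movement, fix a minimum spanning tree of $(X,d)$. It induces a spanning tree on each node $v$, with edges of length at most $w(v)$. Let $M(v)$ be its length. Order the children of $v$ as a doubled traversal of this tree first meets them. Then the moves between branches in one round of $v$ cost at most
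$$2M(v)+2\sum_{v'\text{ child of }v}M(v')+2M(v)\le6M(v),$$
where the last term accounts for the visit to the state $v$. A round of $C$ therefore moves at most $6w(C)\sum_vM(v)/w(v)$. Each spanning tree edge contributes at most $2$ to this sum, since $w$ at least doubles along the nodes containing it. So the movement is at most $12Nw(C)$. ∎

## 5 From tokens to requests

A PTS treats its tokens as interchangeable. Real requests age, and they cannot be recalled once matched. This section bridges the gap. Throughout, $f$ is doubling and $k=\lceil2\kappa\rceil$.

### 5.1 Following the tokens

A *token strategy* is an online process that keeps tokens at points of $V$. Each arrival creates a token at its location. In addition, the strategy may perform two operations.

- A *link* creates two tokens, at points $p$ and $q$, and costs $\delta(p,q)$.
- A *merge* removes two tokens at the same point and is free.

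We turn a token strategy into a matching algorithm. Every token has a *mate*, which is another token or a waiting request. Every waiting request is the mate of exactly one token. A new request is the mate of the token it creates, and the two tokens of a link are mates of each other.

When two tokens that are not mates merge, their mates become each other's mates. If both of these are requests, we match them.

There is one more rule. At each moment, every waiting request is declared *eager* or *patient*, by an online criterion specified later.

**Refresh rule.** When a request $r'$ arrives, collect all earlier eager requests $r$ whose token is within distance $f(t_{r'}-t_r)$ of $r'$. If their number is odd, add $r'$. Match the collected requests in arbitrary pairs, and let the two tokens of each pair become mates.

Consider the execution up to any time $\tau$. Let $A_r$ be the time that $r$ has waited, and let $\mathrm{travel}(r)$ be the sum of the distances between the successive locations of its token. Call $r$ *restless* if $\mathrm{travel}(r)\ge2f(A_r)$.

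**Lemma 5.1.** *Let $L$ be the total cost of the links, and let $F_0$ be the sum of $f(A_r)$ over the requests that are not restless. The matching algorithm's cost up to time $\tau$ is at most $4L+6F_0$.*

*Proof.* Let $F=\sum_rf(A_r)$ and $J=\sum_r\mathrm{travel}(r)$. Consider the sum of the distances between pairs of mated tokens.

- A link raises it by the link's cost.
- A refresh raises it by at most the sum of $f(A_r)$ over the requests matched.
- A merge never raises it, by the triangle inequality. If the merge gives a request a new token, the sum drops by exactly the travel incurred.

Hence $J\le L+F$. Also $F\le F_0+J/2$, by the definition of restless. Together these give $J\le2L+2F_0$ and $F\le L+2F_0$.

When two requests are matched, their tokens are at distance at most $f(A_r)+f(A_{r'})$. So the total distance cost is at most $J+F$, and the total cost is at most $J+2F\le4L+6F_0$. ∎

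If $A_r>0$, split the second half of the waiting time of $r$ into $k$ open *intervals* of length $A_r/2k$.

**Observation 5.2.** *Suppose $r$ is eager throughout the second half of its wait. Suppose also that in each of its intervals, its token is at some moment located at a point that received a request earlier in that interval. Then $r$ is restless.*

*Proof.* When that request arrived, $r$ was eager and was not matched. So its token was then farther than $f(A_r/2)$ from the point, which it later reached. Summing over the intervals gives $\mathrm{travel}(r)\ge kf(A_r/2)\ge2f(A_r)$. ∎

### 5.2 Convex delays

*Proof of Theorem 1.1(a).* We play a PTS on $\mathcal M$, with a flip at the location of every arrival.

Let $a_p(t)$ be the time of the latest arrival at $p$. Define the *rent* at $p$ as $\rho(t-a_p(t))$, or $\infty$ if $p$ has had no arrival.

Divide time into slices. At the start of a slice, issue the task whose cost at $p$ is the integral of its rent over the slice, assuming no further arrival. After the $j$-th arrival, choose the slices so that the finite costs of each task sum to $2^{-j}$. An arrival cuts the current slice short and starts a new one. The rent prepaid for the unused parts of slices totals at most $1$.

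An offline PTS player can imitate the optimal matching by occupying the points with an odd number of waiting requests. While a request waits for a total time $A$, the rent at its location is at most $\rho(A)$, and so totals at most $f(A)$. Thus the PTS optimum of every prefix is at most $\mathrm{OPT}+1$.

By Theorem 4.1, we can play the PTS at cost $O(n)(\mathrm{OPT}+1)$ deterministically, and at expected cost $O(\log n)(\mathrm{OPT}+1)$ on an ultrametric. On a general metric, first applying Theorem 2.3 gives expected cost $O(\log^2n)(\mathrm{OPT}+1)$.

Keep one token at each point of the configuration. A move is a link, and tokens that meet are merged. Apply Section 5.1 with all requests always eager. Then $L$ is at most the movement cost of the PTS.

Suppose $r$ is not restless. By Observation 5.2, there is an interval throughout which its token is at points with no arrival since the interval began. During the second half of that interval, the token's rent is at least $\rho(A_r/4k)$. It therefore pays at least
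$$f(A_r/4k)=\Omega(f(A_r)).$$
A token has one mate at a time, so different requests are charged to different payments. Hence $F_0$ is at most a constant times the service cost of the PTS.

Lemma 5.1 now gives the claimed bounds up to every time $\tau$. Since $f$ is unbounded, all requests are matched almost surely. ∎

## 6 Arbitrary doubling delay functions

> *Intuition spotlight.* Without convexity, one long wait may be cheaper than many short ones. We therefore give each point several states, one for each scale of waiting. A token pays in advance for its scale, and the scale tells its request whether to be eager or patient.

*Proof of Theorem 1.2(a).* Let $\mathrm{OPT}(\tau)$ be the least possible cost up to time $\tau$, where requests may remain unmatched and pay for the time waited so far. This function is continuous, non-decreasing and at most $\mathrm{OPT}$.

First suppose that we are given a power of two $B$ and a positive integer $\Lambda$. Consider the period during which
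$$\mathrm{OPT}(\tau)<B\quad\text{and at most }2^\Lambda\text{ requests have arrived.}\tag{3}$$

**Slots.** The *levels* are the integers $i$ with $B2^{-\Lambda}\le2^i\le B$. Choose $T_i$ with $f(T_i)=2^i$. The *windows* of level $i$ are the periods $[jT_i,(j+1)T_i)$.

The states of our PTS are the *slots* $(p,i,b)$, where $p\in V$, $i$ is a level and $b\in\{0,1\}$. Distinct slots are at distance
$$d\big((p,i,b),(p',i',b')\big)=\max\{\delta(p,p'),2^i,2^{i'}\}.$$
This is an ultrametric whenever $\delta$ is.

Slot $(p,i,b)$ is *open* if the current window of level $i$ has index $j\equiv b\pmod 2$, and a request has arrived at $p$ in this window or the previous one. An arrival at $p$ flips the open slot of the lowest level at $p$. Whenever a window begins, and before any arrival at that instant, we issue a task of cost $0$ on open slots and $\infty$ on the others.

The PTS optimum is $O(B)$ as long as (3) holds. To see this, take a solution of cost less than $B$ and a request that waits in it for time $A$. Move its token to the least level $i$ with $T_i\ge A$. Then $2^i\le\max\{2f(A),B2^{-\Lambda}\}$. The wait meets at most two windows of that level, so the token stays on open slots with at most one more move. Each matched pair needs one final move. Summing over the at most $2^\Lambda$ requests gives $O(B)$.

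There are $2n(\Lambda+1)$ slots. By Theorems 4.1 and 2.3, the latter applied to $\delta$, we can play this PTS at expected cost $O(QB)$, where
$$Q=\log n\cdot\log(n\Lambda)\ \text{ (randomized)},\qquad Q=n\Lambda\ \text{ (deterministic)}.$$

**Eager and patient requests.** Keep a token at $p$ for each occupied slot $(p,i,b)$, merging tokens only when they share a slot. Give such a token the *fee* $2^i$. Every token is created by a move or by a flip, so fees and links total $O(QB)$ in expectation.

Ignore tokens that exist only in the middle of a sequence of moves. Every other token lives within one window $[t_0,t_0+T_i)$ of its level. Declare its mate $r$ eager if $t_r\le t_0-5kT_i$, and patient otherwise. There are two cases.

*Case 1: $r$ is eager throughout the second half of its wait.* Take a moment in the last tenth of one of its intervals. Its token then has a level with $T_i\le A_r/5k$. The slot is open, so its point received a request within the last $2T_i\le0.8\cdot A_r/2k$ time units. By Observation 5.2, $r$ is restless.

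*Case 2: $r$ is patient at some moment of the second half.* Then $A_r/2\le(5k+1)T_i$, so $f(A_r)=O(2^i)$. Charge this to the fee of its token. A patient request keeps its token until that token disappears, so each fee is charged at most once.

By Lemma 5.1, the expected cost is $O(QB)$.

**Removing the parameters.** We start with an idle stage, in which all requests are patient and we only merge tokens at the same point. Let $t_1$ be the first arrival time at which some token is left over. The idle stage ends just before the next arrival, or when its delay cost reaches the minimum distance of $\mathcal M$, whichever comes first.

At that time $\tau_0$, the cost of the idle stage is positive and at most $\mathrm{OPT}(\tau_0)$. Indeed, any solution has either matched two distinct points or left a request waiting since $t_1$ at every point that holds a token. Give each token of this stage a fee equal to the delay cost its request incurs in the stage. Case 2 remains valid for these tokens.

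From then on, let $B$ be the least power of two exceeding $\mathrm{OPT}(\tau)$. In the randomized version, start with $\Lambda=2n$ and square it whenever (3) requires. In the deterministic version, start with $\Lambda=1$ and double it. The parameters depend only on the input.

When a parameter changes, simulate a new PTS run from time zero. Undo the moves of the previous run and carry out those of the new one. Every point then has the correct number of tokens modulo 2. Merges and links of length zero leave exactly one token per occupied slot. We regard these as new tokens, whose fees are covered by the new run.

Each run contributes $O(QB)$ in expectation to links and fees. These bounds grow geometrically from run to run, so the last one dominates. In the last run $B\le2\,\mathrm{OPT}$, and $Q$ is $O(\log n(\log n+\log\log m))$ or $O(n\log m)$, respectively. Lemma 5.1, applied to the whole execution, completes the proof. As before, all requests are matched almost surely. ∎

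## 7 Lower bounds

We first show that additive constants do not help.

**Lemma 7.1.** *Suppose $\mathcal M$ admits an $\alpha$-competitive algorithm $\mathcal A$. For all $Z,\varepsilon>0$, there is an online algorithm, deterministic if $\mathcal A$ is, that satisfies $\mathbb E\min\{\mathrm{cost},Z\}\le\alpha\,\mathrm{OPT}+\varepsilon$ on every input.*

*Proof.* Run $\mathcal A$ on inputs $\sigma_1,\dots,\sigma_J$ in succession. Before $\sigma_j$, insert a pause of length $P_j$ with $f(P_j)\ge jZ$.

If some request is waiting when $\sigma_j$ begins, put $Y_j=Z$. Otherwise let $Y_j$ be the minimum of $Z$ and the cost that $\mathcal A$ would pay for $\sigma_j$ if it were the last input.

Then $\sum_jY_j$ is at most the cost of $\mathcal A$. Indeed, if $j$ is the last index of the first kind, the waiting request pays for $Y_1,\dots,Y_j$, and each later input pays for itself. Hence $\sum_j(\mathbb EY_j-\alpha\,\mathrm{OPT}(\sigma_j))$ is bounded above over all finite lists.

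Choose a list within $\varepsilon$ of the supremum. The new algorithm simulates $\mathcal A$ on this list and continues with the real input as $\sigma_{J+1}$. If a simulated request is still waiting at that point, it acts arbitrarily. ∎

### 7.1 Superlinear delays simulate the evader problem

**Theorem 7.2.** *Let $f$ be doubling, with $\sup_{s<t}\rho(t)/\rho(s)=\infty$. If every rescaling of $\mathcal M$ admits an $\alpha$-competitive matching algorithm, then $\mathcal M$ admits an $\alpha$-competitive evader. The same holds for deterministic algorithms. If $\rho(s)\to0$ as $s\to0$, no rescaling is needed.*

A convex doubling $f$ satisfies the hypothesis unless $f(t)=\Theta(t)$. So Theorems 7.2 and 2.2 prove Theorem 1.1(b). For $f(t)=t^a$ with $a>1$, they also show that the deterministic ratio is $\Theta(n)$ on *every* $n$-point space.

*Proof.* Fix a horizon $h$, and choose $s<t$ with $\rho(t)\ge2h^2\rho(s)$. Rescale $\mathcal M$ so that its diameter is $D=f(t)/h$. If $\rho(s)\to0$, we can instead choose $t$ to fit the given diameter and then choose $s$. Put $t'=s\lceil t/s\rceil\le2t$.

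Let the evader start at $x_0$, and let the forbidden points be $p_1,p_2,\dots$, at most $h$ of them. Build a matching input as follows.

- One request arrives at $x_0$ at time $0$.
- Round $j$ lasts for time $t'$. At its start, two requests arrive at every point. At each multiple of $s$ strictly inside the round, two requests arrive at every point except $p_j$.
- After the last round, one request arrives at $x_0$.

An offline algorithm keeps one request waiting at the position of an optimal evader, whose cost we call $\mathrm{opt}$. It replaces this request every $s$ time units and matches all other pairs at once. Hence
$$\mathrm{OPT}\le\mathrm{opt}+D+ht'\rho(s)\le\mathrm{opt}+2D.$$

Take the algorithm of Lemma 7.1 with $Z=hD=f(t)$ and $\varepsilon=D$. View its matches between distinct points as edges. During the rounds, the set $O$ of points with an odd number of waiting requests is $\{x_0\}$ plus the set of odd-degree points, modulo 2.

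A walker starts at $x_0$. Whenever its position $x$ is not in $O$, it traverses an unused edge. Such an edge exists, because the unused edges have odd degree exactly at $O\oplus\{x\}$. So the walker always comes to rest in $O$, and its total movement is at most the algorithm's distance cost.

To answer $p_j$, the evader simulates round $j$ and goes to a position other than $p_j$ that the walker occupies during the round. If there is none, it goes to any allowed point. In that case some request waited at $p_j$ for the whole round, so the algorithm has paid at least $f(t)=Z$.

The evader never pays more than $hD=Z$. Its cost is therefore at most $\min\{\mathrm{cost},Z\}$, whose expectation is at most $\alpha(\mathrm{opt}+2D)+D$.

After undoing the rescaling, the additive term does not depend on $h$. For each length there are finitely many task sequences and finitely many responses. A diagonal subsequence as $h\to\infty$ thus gives a single evader for all lengths. ∎

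### 7.2 Doubling is necessary

*Proof of Theorems 1.1(c) and 1.2(b).* For every $H\ge1$ there is a $t$ with $f(3t/2)>H^2f(t)$, since otherwise $f(2t)\le H^4f(t)$ for all $t$. Put $Z=f(3t/2)$, and take two points $p,q$ at distance $D=Z/H$.

Requests $r_1,r_2,r_3$ arrive at $q,p,q$ at times $0,t/2,t$. Let $\pi$ be the probability that the algorithm matches $r_1$ with $r_2$ before time $3t/2$. Consider two continuations.

- The fourth request arrives at $p$ at time $3t/2$. Then $\mathrm{OPT}\le2f(t)\le2D/H$, while the algorithm pays at least $D$ with probability at least $\pi$.
- The fourth request arrives at $q$ at time $2t$. Then $\mathrm{OPT}\le D+2f(t)\le3Z/H$. With probability at least $1-\pi$, one of $r_1,r_2$ waits for time at least $3t/2$, which costs at least $Z$.

A strict ratio $\alpha$ gives $\pi\le2\alpha/H$ and $1-\pi\le3\alpha/H$, so $\alpha\ge H/5$. By Lemma 7.1, with $\varepsilon\to0$, the same bound holds when an additive constant is allowed. ∎

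### 7.3 The dependence on the number of requests

*Proof of Theorem 1.2(c).* Let $f(t)=t^2$ for $t\le1$, and $f(t)=2^{\sqrt{\log_2t}}$ for $t\ge1$. This function is doubling.

Put $T_i=2^{i^2}$, so that $f(T_i)=2^i$. An *$i$-block* is an aligned time interval of length $T_i$, and we give it the price $2^i$. A $0$-block is a *day*.

Fix $K$, and declare the block $[0,T_K]$ *active*. In an active $i$-block, the first $(i-1)$-block is active. Each subsequent one is active with probability $1/2$ if its predecessor is active, and is inactive otherwise. An active $i$-block then contains
$$2^i\prod_{j=1}^i\big(1-2^{-T_j/T_{j-1}}\big)$$
active days in expectation. This number lies between $2^{i-1}$ and $2^i$.

On a single point, release one request at time $0$ and one at time $T_K$. Release two requests at every intermediate multiple of $1/T_K$, except strictly inside active days. Then $m=O(T_K^2)$, so $\log K=\Omega(\log\log m)$.

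*Online cost.* By parity, some request waits through each active day. We use these requests to cover the active days with blocks. At the end of an active day that is not yet covered, take such a request and the least $i$ for which $T_i$ is at least its age. Buy the $i$-block containing the day.

A request causes at most two purchases per level. So the total price is at most $8$ times the algorithm's cost.

Conditional on the input so far, the block bought contains at most $1+\sum_{j<i}2^j=2^i$ active days in expectation from the current day onward. This is because each enclosing $j$-block has at most one further active sibling in expectation. Hence the expected total price is at least the expected number of active days. The algorithm therefore pays $\Omega(2^K)$ in expectation.

*Offline cost.* Cover the active days with disjoint blocks, and let one request wait through each block. Elsewhere, replace the waiting request at every arrival, at total cost at most $1$.

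Let $2^ie_i$ be the expected price of a cheapest cover within an active $i$-block, so $e_0=1$. We may buy the block itself or cover its $G$ active sub-blocks separately, where $\Pr[G\ge j]\le2^{1-j}$. By concavity of the minimum,
$$e_i\le\mathbb E\min\{1,\,Ge_{i-1}/2\}\le e_{i-1}\big(1-2^{-\lceil2/e_{i-1}\rceil}\big).$$
If $e_K\ge4/\log_2K$, every step multiplies $e_i$ by at most $1-1/(2\sqrt K)$. Then $e_K\le\exp(-\sqrt K/2)$, a contradiction for large $K$.

So $\mathbb E\,\mathrm{OPT}=O(2^K/\log K)$, and the ratio is $\Omega(\log K)=\Omega(\log\log m)$. ∎
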